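\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sg}{\mathfrak{S}}
\newcommand{\sums}{\sideset{}{^*}\sum}
\DeclareMathOperator{\Var}{Var}
\title{Verifying Goldbach's conjecture in sublinear time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
The binary Goldbach conjecture asserts that each even number $n\geq 4$ is a
sum of two primes. Existing methods for checking it up to $N$ treat every even
number individually, and so take time at least linear in $N$.

We give a randomized algorithm that runs in expected time $O(N^{3/4+\epsilon})$
and either proves the conjecture up to $N$, with no possibility of error, or
returns even numbers that, with high probability, have far fewer
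representations than Hardy and Littlewood predicted. If a small probability of
error is allowed, time $O(N^{1/2+\epsilon})$ suffices. In the same time, we can
list all $n\leq N$ at which the Hardy--Littlewood formula has a large error.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The binary Goldbach conjecture asserts that each even number $n\geq4$ is a sum
of two primes. It has been tested by computer many times; Richstein \cite{Ric}
reached $4\cdot10^{14}$, and Oliveira e Silva, Herzog and Pardi \cite{OHP}
reached $4\cdot10^{18}$. Such computations find a representation for every even
number in their range. Their cost is therefore at least linear in the bound $N$
to be reached. (See \cite{DtR} for a heuristic analysis.)

Some other questions about the primes up to $N$ can be answered much faster.
Lagarias and Odlyzko \cite{LO} showed how to count them in time
$O(N^{1/2+\epsilon})$, and the three-prime conjecture can be checked in sublinear
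time by means of a sparse ladder of primes \cite{HP}. We know of no such result
for the binary problem. Hardy and Littlewood \cite{HL5} deduced from the
Generalized Riemann Hypothesis (GRH) that there are $O(N^{1/2+\epsilon})$
exceptions up to $N$. However, their argument and its successors do not say where
the exceptions might be, and so do not exempt any given number from being
checked.

We will show that the possible exceptions can be located in time well below $N$.
Our analysis relies on GRH for Dirichlet $L$-functions and on the bound
$\omega\leq9/4$ for the exponent of matrix multiplication. Both have recently been
proved; see \S\ref{subs:quoted}.

\subsection{Results}
Fix $N$. For $0<\delta<1$, call an even number $n\in[4,N]$
\emph{$\delta$-deficient} if either $n$ is not a sum of two primes, or $n>\sqrt N$
and $n$ has fewer than $n^{1-\delta}$ representations as a sum of two primes.

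\begin{thm}\label{thm:cert}
For every $\epsilon>0$, there is a randomized algorithm that, given $N$, runs in
expected time $O(N^{3/4+\epsilon})$ and outputs a set $\mathcal E$ such that
\begin{enumerate}
\item[(a)] whatever the random choices, every even $n\in[4,N]$ outside
$\mathcal E$ is a sum of two primes;
\item[(b)] with probability at least $1-1/N$, every element of $\mathcal E$ is
$1/8$-deficient.
\end{enumerate}
\end{thm}

The Hardy--Littlewood conjecture gives every large even $n$ at least
$n/(\log n)^2$ representations. Thus, for $N$ large, we expect $\mathcal E$ to be
empty. A run with empty output is a proof, in the ordinary sense, of Goldbach's
conjecture up to $N$. Once its random choices are recorded, it can be rechecked
deterministically in time $O(N^{3/4+\epsilon})$.

If we accept a small chance of overlooking a counterexample, we can match the
exponent known for counting primes.

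\begin{thm}\label{thm:mc}
For every $0<\epsilon<1/2$, there is a randomized algorithm that, given $N$, runs
in time $O(N^{1/2+\epsilon})$ and outputs a set $\mathcal E$ such that, with
probability at least $1-1/N$, every even $n\in[4,N]$ outside $\mathcal E$ is a sum
of two primes and every element of $\mathcal E$ is $\epsilon/2$-deficient.
\end{thm}

This follows from a statement about the asymptotic formula itself. Let
$c_q(n)$ be Ramanujan's sum, and write
\[
\Sg(n)=\sum_{q\geq1}\frac{\mu^2(q)c_q(n)}{\varphi(q)^2},\qquad
\Delta(n)=\sum_{u+v=n}\Lambda(u)\Lambda(v)-\Sg(n)n .
\]

\begin{thm}\label{thm:list}
For every $0<\epsilon<1/2$, there are a $\delta>0$ and a randomized algorithm that,
given $x$, runs in time $O(x^{1/2+\epsilon})$ and outputs a set $\mathcal L$ such
that, with probability at least $1-x^{-4}$,
\[
\{n\leq x:|\Delta(n)|\geq2x^{1-\delta}\}\subset\mathcal L\subset
\{n\leq x:|\Delta(n)|\geq x^{1-\delta}\}.
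\]
\end{thm}

These results are asymptotic, and we claim no new numerical record. Moreover,
should a deficient number $n>\sqrt N$ ever turn up, our algorithms would not
decide whether it has few representations or none.

\subsection{Main ideas}
Write each $n$ as $a+b$, where $a$ and $b$ run over two small sets. If $n$ is a
counterexample, then $a+s$ and $b-s$ are never both prime. Hence a vector that
depends only on $a$ is unusually correlated with a vector that depends only on
$b$. Valiant \cite{Val} showed how to find unusual correlations by grouping
vectors and using fast matrix multiplication; see \cite{ACW} and \cite{KKK} for
later developments. For random strings, Andoni, Hassanieh, Indyk and Katabi
\cite{AHIK} find a planted shift in time $O(N^{0.641})$. This is the closest
earlier work that we know.

For Theorem \ref{thm:cert}, we must certify that no unusual correlation exists.
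We group the values of $n$ into \emph{cells} of about $N^{1/3}$ elements, and
compute a sum of squared correlations over each cell. Our cells are generalized
arithmetic progressions, and this lets us write all these sums as a single
product of nearly square matrices. To show that the sums are usually small, we
would seem to need four-point correlations of the primes, which are out of reach.
We avoid them by taking progressions of high dimension with independent random
steps. The only correlations that remain are then those controlled by the circle
method.

For Theorem \ref{thm:list}, we work with the smoothed sum
\begin{equation}\label{eq:S}
S(\alpha)=\sum_{n\geq1}\Lambda(n)e^{-n/x}e(n\alpha)
\end{equation}
of Hardy and Littlewood \cite{HL3}. For given $q\leq\sqrt x$ and small $\beta$,
the values $S(a/q+\beta)$ can be computed for all $a$ at once in time
$x^{1/2+o(1)}$. By GRH, once the main terms are removed, no such block of values
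carries much more than its share of the $L^2$ mass. A few random blocks therefore
determine every $\Delta(n)$ approximately. It remains to find the large values
without examining each $n$. We combine a search over residue classes, in the
manner of Goldreich--Levin \cite{GL} and Kushilevitz--Mansour \cite{KM}, with a
pairing of frequencies, in the manner of Blum--Kalai--Wasserman \cite{BKW} and
Kuperberg \cite{Kup}. The search stays narrow because of the same fourth moment
that bounds the exceptional set in \cite{HL5}.

\section{Preliminaries}
\subsection{Notation}
We write $e(t)=e^{2\pi it}$. We let $\vartheta(n)=\log n$ if $n$ is prime and
$\vartheta(n)=0$ otherwise. A starred sum runs over reduced residue classes.
Throughout, $x$ is a large integer and $\ell=\log x$. Implied constants may depend
on $\epsilon$ and are effective. Inputs below a bound depending on $\epsilon$ are
treated by direct computation.

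Time is measured in bit operations on a random-access machine. Real and complex
numbers are rounded to $\ell^{O(1)}$ binary places. They are all of size
$\exp(\ell^{O(1)})$, so the resulting errors in our sums, convolutions and matrix
products can be made smaller than any fixed power of $1/x$.

\subsection{Results we quote}\label{subs:quoted}
Every non-trivial zero of every Dirichlet $L$-function has real part $1/2$. The
Alp\"oge--Claude proof of this theorem has been written out in full by Liu
\cite{Liu}. It is not needed for the validity of Theorem \ref{thm:cert}(a).
One consequence \cite[Ch.~13]{MV} is that, uniformly in $d$, $b$ and $y\leq x$,
\begin{equation}\label{eq:ap}
\sum_{\substack{u\leq y\\u\equiv b\bmod d}}\vartheta(u)
=1_{(b,d)=1}\frac{y}{\varphi(d)}+O(x^{1/2}\ell^2).
\end{equation}

For every $\epsilon>0$, two $D\times D$ integer matrices can be multiplied in
$O(D^{9/4+\epsilon})$ arithmetic operations (\cite{OAI}; see \cite{Pass} for a
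construction in integer arithmetic). The algorithm applies a fixed identity
recursively, so entries of $\ell^{O(1)}$ bits cost only a further factor of
$(\ell\log D)^{O(1)}$.

We can test primality in polynomial time \cite{AKS}. By the Pollard--Strassen
method \cite{Str}, we can find all prime factors $p\leq R$ of an integer
$n\leq2x$ deterministically in time $R^{1/2}x^{o(1)}$.

Lastly, by Hoeffding's inequality, the mean of $T$ independent complex random
variables of modulus at most $1$ lies within $\ell/\sqrt T$ of its expectation,
except with probability $4e^{-\ell^2/4}$. Any $x^{O(1)}$ such estimates thus hold
together with probability $1-O(x^{-5})$.

\subsection{A model for the primes}
Following Heath-Brown \cite{HB85}, we let
\[
\Lambda_R(n)=\sum_{q\leq R}\frac{\mu(q)c_q(n)}{\varphi(q)},\qquad
\Sg_R(n)=\sum_{q\leq R}\frac{\mu^2(q)c_q(n)}{\varphi(q)^2}.
\]
For square-free $q$, we have $|c_q(n)|=\varphi((q,n))$. Writing $q=dj$ with
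$d=(q,n)$, we see that, for $1\leq R\leq x$ and $1\leq n\leq3x$,
\begin{equation}\label{eq:model}
\begin{aligned}
|\Lambda_R(n)|&\leq\sum_{d|n}\sum_{j\leq R}\frac1{\varphi(j)}\leq x^{o(1)},\\
|\Sg(n)-\Sg_R(n)|&\leq\sum_{d|n}\frac1{\varphi(d)}\sum_{j>R/d}\frac1{\varphi(j)^2}
\leq\frac{x^{o(1)}}R.
\end{aligned}
\end{equation}
Recall that $\Sg(n)\geq2\prod_{p>2}(1-(p-1)^{-2})>1.3$ for $n$ even.

\subsection{Short lists suffice}
\begin{lem}\label{lem:short}
Let $\mathcal L$ be a set of even numbers in $(\sqrt N,N]$ containing all
counterexamples to Goldbach's conjecture in that range. In time
$(\sqrt N+|\mathcal L|N^\delta)N^{o(1)}$, we can produce a set $\mathcal E$ that
contains all counterexamples up to $N$ and, with probability at least $1-N^{-2}$,
consists of $\delta$-deficient numbers.
\end{lem}
\begin{proof}
We find the counterexamples up to $\sqrt N$ by squaring the polynomial
$\sum_{p\leq\sqrt N}t^p$. For each $n\in\mathcal L$, we try
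$\lceil3n^\delta\log N\rceil$ random $u\in[1,n]$, and discard $n$ if $u$ and $n-u$
are ever both prime. A number that is not $\delta$-deficient survives with
probability at most $N^{-3}$.
\end{proof}

\section{Exponential sums}
The estimates in this section are of a classical kind \cite{HL3}, \cite{HL5}. We
prove them in the forms that we need.

\subsection{The smoothed sum on a Farey arc}
Let $P=\lfloor\sqrt x\rfloor$, and divide $\mathbb R/\Z$ into the Farey arcs of
order $P$. The arc around $a/q$ contains all $a/q+\beta$ with $|\beta|<1/(2qP)$,
and all its points satisfy $|\beta|\leq1/(qP)$. We write $z=1/x-2\pi i\beta$, and
note that
\begin{equation}\label{eq:arg}
\frac\pi2-|\arg z|\geq\cos\arg z=\frac1{x|z|}.
\end{equation}

\begin{lem}\label{lem:block}
For $q\leq P$ and $|\beta|\leq1/(qP)$,
\[
\sums_{a\bmod q}\left|S\Big(\frac aq+\beta\Big)-\frac{\mu(q)}{\varphi(q)z}\right|^2
\ll x^{3/2}\ell^4.
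\]
\end{lem}
\begin{proof}
For $\chi$ modulo $q$, Mellin inversion and GRH give
\[
W_\chi:=\sum_n\Lambda(n)\chi(n)e^{-nz}-\frac{1_{\chi=\chi_0}}z
=-\frac1{2\pi i}\int_{\Re s=1/2+1/\ell}\frac{L'}{L}(s,\chi)\Gamma(s)z^{-s}\,ds.
\]
Write $t=\Im s$. On this line, $L'/L\ll\ell\log(q(|t|+2))$, by the expansion of
$L'/L$ in terms of nearby zeros \cite[Ch.~12]{MV}. By Stirling's formula and
\eqref{eq:arg},
\[
\Gamma(s)z^{-s}\ll|z|^{-1/2}(1+|t|)^{1/\ell}e^{-|t|/(x|z|)}.
\]
Hence $W_\chi\ll x|z|^{1/2}\ell^2$.

The difference in the statement equals
$\varphi(q)^{-1}\sum_\chi\tau(\bar\chi)\chi(a)W_\chi+O(\ell^2)$, where the Gauss
sums satisfy $|\tau(\bar\chi)|^2\leq q$. By orthogonality, the sum over $a$ is
$O(qx^2|z|\ell^4)$. Finally, $q|z|\ll x^{-1/2}$.
\end{proof}

\subsection{Removing the main terms}
Let $1\leq Y\leq x^{1/4}$. On the arc around $a/q$, set
$S^\sharp(\alpha)=\mu(q)/(\varphi(q)z)$ if $q\leq\sqrt x/Y$, and
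$S^\sharp(\alpha)=0$ otherwise. Let $S^\flat=S-S^\sharp$. For $q\leq P$ and
$|\beta|\leq1/(qP)$, the \emph{block} $\mathcal B(q,\beta)$ is the set of points
$a/q+\beta$, with $(a,q)=1$, that lie in the arc around $a/q$. Thus, for any
integrable $\Psi$,
\begin{equation}\label{eq:blocks}
\int_0^1\Psi(\alpha)\,d\alpha=\sum_{q\leq P}\int_{|\beta|\leq1/(qP)}
\sum_{\alpha\in\mathcal B(q,\beta)}\Psi(\alpha)\,d\beta .
\end{equation}

\begin{lem}\label{lem:flat}
We have
\begin{equation}\label{eq:flat}
\sum_{\alpha\in\mathcal B(q,\beta)}|S^\flat(\alpha)|^2\ll x^{3/2}Y\ell^4,\quad
\int_0^1|S^\flat|^2\ll xY\ell^5,\quad
\int_0^1|S^\flat|^4\ll x^{5/2}Y^2\ell^9 .
\end{equation}
Moreover, for $1\leq n\leq x$,
\[
\int_0^1S^\flat(\alpha)^2e(-n\alpha)\,d\alpha
=\Delta(n)e^{-n/x}+O(xY^{-1/2}\ell^4).
\]
\end{lem}
\begin{proof}
Let $R=\sqrt x/Y$. The first bound follows from Lemma \ref{lem:block}, since, for
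$q>R$, the term that we have not subtracted contributes
$O(x^2/\varphi(q))=O(x^{3/2}Y\ell)$. The second follows from the first and
\eqref{eq:blocks}. The third follows from the first two.

Now write $(S^\flat)^2=S^2-(S^\sharp)^2-2S^\sharp S^\flat$. The $n$th Fourier
coefficient of $S^2$ is $e^{-n/x}\sum_{u+v=n}\Lambda(u)\Lambda(v)$. Since
$\int_{\mathbb R}z^{-2}e(-n\beta)\,d\beta=ne^{-n/x}$, that of $(S^\sharp)^2$ is
\[
\Sg_R(n)ne^{-n/x}+O\Big(\sum_{q\leq R}\frac{qP}{\varphi(q)}\Big)
=\Sg(n)ne^{-n/x}+O\Big(x^{1/2+o(1)}Y+\frac{x\ell}Y\Big),
\]
by \eqref{eq:model}. By Cauchy--Schwarz and Lemma \ref{lem:block},
\[
\int_0^1|S^\sharp S^\flat|\ll\sum_{q\leq R}\frac{x^{3/4}\ell^2}{\sqrt{\varphi(q)}}
\int_{-1}^1\frac{d\beta}{|z|}\ll R^{1/2}x^{3/4}\ell^4=xY^{-1/2}\ell^4.\qedhere
\]
\end{proof}

\subsection{Comparing the primes with their model}\label{subs:compare}
Let $M$ be a prime with $3x<M\leq6x$. We identify $\Z/M\Z$ with
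$\{0,\dots,M-1\}$, and define on it
\[
f=\vartheta\cdot1_{[1,x]},\qquad g_R=(\Lambda_R-\vartheta)\cdot1_{[1,2x]},\qquad
(f*g_R)(y)=\frac1M\sum_uf(u)g_R(y-u).
\]
By \eqref{eq:model}, $f$ and $g_R$ are bounded by $x^{o(1)}$. Let $Q=x^{1/4}$ and
$H=f*g_Q$.

\begin{lem}\label{lem:H}
We have $\sum_yH(y)^2\leq x^{1/2+o(1)}$. For $1\leq R\leq Q$ and all $y$,
\[
|(f*g_R)(y)-H(y)|\leq x^{o(1)}/R.
\]
In particular, $M^{-1}\sum_y(f*g_R)(y)^2\leq x^{o(1)}/R^2$.
\end{lem}
\begin{proof}
Since $M>3x$, we may compute the convolutions in $\Z$. We have
\[
\sum_{n\geq1}\Lambda_Q(n)e^{-n/x}e(n\alpha)
=\sum_{r\leq Q}\frac{\mu(r)}{\varphi(r)}\sums_{b\bmod r}
\frac1{e^{1/x}e(b/r-\alpha)-1}.
\]
Let $\alpha$ lie in the arc around $a/q$. The fractions $b/r\neq a/q$ are
$Q^{-2}$-spaced and lie at distance at least $1/(2rP)$ from $\alpha$, so they
contribute $O((P+Q^2)\ell)$. If $q\leq Q$, the fraction $a/q$ contributes
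$\mu(q)/(\varphi(q)z)+O(1)$. If $q>Q$, then
$\mu(q)/(\varphi(q)z)\ll x^{3/4}\ell$. In either case, Lemma \ref{lem:block} gives
\[
\sum_{n\geq1}(\Lambda_Q(n)-\vartheta(n))e^{-n/x}e(n\alpha)\ll x^{3/4}\ell^2,
\]
as the higher prime powers contribute $O(\sqrt x)$. We convolve with
$\sum_{n\leq2x}e^{n/x}e(n\alpha)$, whose $L^1$ norm is $O(\ell)$, and obtain
$\sum_ng_Q(n)e(n\alpha)\ll x^{3/4}\ell^3$. By Parseval,
$\sum_yH(y)^2\ll M^{-2}\cdot x\ell\cdot x^{3/2}\ell^6$.

Next, $c_q(n)=\sum_{d|(q,n)}d\mu(q/d)$. For square-free $q$, one checks prime by
prime that
\[
\sum_{\substack{d|q\\(d,y)=1}}\frac{d\mu(q/d)}{\varphi(d)}
=\frac{\mu(q)c_q(y)}{\varphi(q)}.
\]
Hence, by \eqref{eq:ap}, for any interval of integers $\mathcal I\subset[1,x]$,
\[
\sum_{u\in\mathcal I}\vartheta(u)\Lambda_R(y-u)
=|\mathcal I|\,\Sg_R(y)+O(Rx^{1/2+o(1)}).
\]
We apply this to both $R$ and $Q$, with $\mathcal I=[1,x]\cap[y-2x,y-1]$, and
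subtract. The second claim follows from \eqref{eq:model} and
$Qx^{-1/2}\leq1/R$.
\end{proof}

\section{Certifying many even numbers at once}
In this section, we treat the even numbers in $(x,2x]$. We keep the notation of
\S\ref{subs:compare}. Fix an integer $m\geq25$, and let $\kappa=1/m$.

\subsection{Cells and their test}\label{subs:test}
Let $\lambda:\Z^m\to\Z/M\Z$ be a homomorphism. A \emph{cell of side $B$} is a set
$y+\lambda(I)$, where $I=\{0,\dots,B-1\}^m$; we call $y$ its base. We write
\[
J=I-I,\qquad D=B^m,\qquad R=D^{1/2}x^\kappa,\qquad K=\lceil x^{3\kappa}\rceil .
\]
We will test only cells with $x^{1/10}\leq D\leq x^{2/5}$, so that
$x^{1/20}\leq R\leq x^{6/25}<Q$. For $t\in\Z/M\Z$, define functions on $\Z^m$ by
\[
F_t(s)=f(t+\lambda(s))1_I(s),\qquad G_t(s)=g_R(t+\lambda(s))1_J(s).
\]

The test depends on \emph{offsets} $t_1,\dots,t_K\in\Z/M\Z$, and on a way of
writing the base of the cell as $a+b$. Let $f_\gamma(u)=f(u)e(-\gamma u)$ for
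$0\leq u<M$, and let $\star$ denote convolution on $\Z^m$. Set
\[
A_a(\gamma)=\frac1{KD}\sum_{j\leq K}\sum_{s\in I}f_\gamma(a+t_j+\lambda(s)),
\qquad
C_{a,b}=\frac1{KD}\sum_{j\leq K}F_{a+t_j}\star G_{b-t_j},
\]
\[
\mathcal X_a=\sum_{q\leq R}\frac1{\varphi(q)}\sums_{c\bmod q}
\left|A_a\Big(\frac cq\Big)-\frac xM\frac{\mu(q)}{\varphi(q)}\right|,
\qquad
\mathcal Y_{a,b}=\sum_{w\in\Z^m}C_{a,b}(w)^2.
\]
We compute $\mathcal X_a+\mathcal Y_{a,b}$ to within $0.001$, and say that the cell
\emph{passes} if the result is at most $0.005$.

\begin{lem}\label{lem:sound}
For any $\lambda$ and any offsets, every even $n\in(x,2x]$ in a cell that passes is
a sum of two primes.
\end{lem}
\begin{proof}
Suppose that $n\equiv a+b+\lambda(w)\bmod M$, with $w\in I$, is a counterexample.
For $s\in I$ we have $w-s\in J$. Thus $C_{a,b}(w)$ is the mean of $f(u)g_R(n-u)$
over the $KD$ points $u=a+t_j+\lambda(s)$. If $f(u)\neq0$, then $u\leq x$ is prime,
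so $n-u$ lies in $[1,2x]$ and is not prime. Hence $g_R(n-u)=\Lambda_R(n-u)$, and
\[
C_{a,b}(w)=\sum_{q\leq R}\frac{\mu(q)}{\varphi(q)}\sums_{c\bmod q}
e\Big(\frac{cn}q\Big)A_a\Big(\frac cq\Big)\geq\frac xM\Sg_R(n)-\mathcal X_a .
\]
By \eqref{eq:model}, $\Sg_R(n)\geq1$. Therefore $C_{a,b}(w)\geq1/6-0.006>0.1$. This
contradicts $\mathcal Y_{a,b}\leq0.006$.
\end{proof}

\subsection{The cost of the test}
A cell of side $B^3$ with base $y$ is the union of $D^2$ \emph{subcells} of side
$B$. Their bases are $a+b$, where $a=y+\lambda(Bv)$, $b=\lambda(B^2v')$ and
$v,v'\in I$.

\begin{lem}\label{lem:cost}
Given $\lambda$ and the offsets, we can test all $D^2$ subcells deterministically
in total time $O(D^{9/4}x^{7\kappa})$.
\end{lem}
\begin{proof}
We need $O(KD^2)$ values of $f$ and $g_R$. We have
\[
\Lambda_R(n)=\sum_{d|n,\ d\leq R}d\sum_{q\leq R,\ d|q}
\frac{\mu(q)\mu(q/d)}{\varphi(q)},
\]
and the inner sums can be tabulated in advance. By Pollard--Strassen, each value
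then costs $R^{1/2}x^{o(1)}\ll D^{1/4}x^{\kappa}$.

Expanding the square, we see that $(KD)^2\mathcal Y_{a,b}$ equals
\begin{equation}\label{eq:expand}
\sum_{j,j'\leq K}\sum_{h\in J}
\Big(\sum_sF_{a+t_j}(s)F_{a+t_{j'}}(s+h)\Big)
\Big(\sum_sG_{b-t_j}(s+h)G_{b-t_{j'}}(s)\Big).
\end{equation}
The first factor does not involve $b$, and the second does not involve $a$. For
given $j$, $j'$ and $a$ (or $b$), the fast Fourier transform gives the factor for
all $h$ in time $Dx^{o(1)}$. The numbers \eqref{eq:expand} are then the entries of
the product of a $D\times O(K^2D)$ matrix and an $O(K^2D)\times D$ matrix. This
amounts to $O(x^{6\kappa})$ products of $D\times D$ matrices.

It remains to compute all $A_a(c/q)$. Let $[y]$ be the representative of $y$ in
$[0,M)$. Then $[a+t_j+\lambda(s)]=[a+t_j]+[\lambda(s)]-\iota M$, with a carry
$\iota\in\{0,1\}$. Form the matrix with rows $(a,j,\iota)$ and columns $s$ whose
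entry is $F_{a+t_j}(s)$ if the carry is $\iota$, and $0$ otherwise. Multiply it by
the matrix with rows $s$, columns $c/q$ and entries $e(-c[\lambda(s)]/q)$. There
are at most $R^2=Dx^{2\kappa}$ fractions $c/q$, so this takes $O(x^{5\kappa})$
products of $D\times D$ matrices. Multiplying the results by
$e(-c([a+t_j]-\iota M)/q)$ and summing over $j$ and $\iota$, we obtain
$KD\cdot A_a(c/q)$.
\end{proof}

\subsection{Which cells pass?}
Call a cell of side $B$ with base $y$ \emph{light} if
\[
\sum_{w\in I+J}H(y+\lambda(w))^2\leq10^{-4},
\]
and \emph{heavy} otherwise. It matters below that a single $\lambda$ works for all
light cells at once.

\begin{prop}\label{prop:pass}
Let $\lambda$ be chosen uniformly at random. With probability $1-o(1)$, it has the
following property: for all $a,b$ such that $a+b+\lambda(I)$ is light, this cell
passes with probability at least $1/2$ over independent uniform offsets.
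\end{prop}
\begin{proof}
For $t$ uniform in $\Z/M\Z$, put
\[
U_t(h)=\sum_sF_t(s)F_t(s+h),\qquad V_t(h)=\sum_sG_t(s)G_t(s+h),
\]
and let $\sigma(\gamma)$ be the standard deviation of
$D^{-1}\sum_{s\in I}f_\gamma(t+\lambda(s))$. Define
\[
\begin{aligned}
Z&=\frac1{D^2}\sum_{h\in J}
\big(\E_tU_t(h)\cdot\E_tV_t(h)+\Var_tU_t(h)+\Var_tV_t(h)\big),\\
Z'&=\sum_{q\leq R}\frac1{\varphi(q)}\sums_{c\bmod q}\sigma(c/q).
\end{aligned}
\]
These depend on $\lambda$, but not on $a$ or $b$. Both $a+t$ and $b-t$ are uniform,
and a covariance is at most the sum of the two variances. Hence, for all $a,b$,
\begin{equation}\label{eq:Z}
\frac1{D^2}\E_t\|F_{a+t}\star G_{b-t}\|_2^2
=\frac1{D^2}\sum_{h\in J}\E_t\,U_{a+t}(h)V_{b-t}(h)\leq Z.
\end{equation}
In particular, $Z\geq0$.

Let us bound $\E_\lambda Z$. Write $\rho_f(y)=M^{-1}\sum_uf(u)f(u+y)$, and define
$\rho_g$ in the same way from $g_R$. Then $\E_tU_t(h)\cdot\E_tV_t(h)$ is
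$\rho_f(\lambda(h))\rho_g(\lambda(h))$ times a factor $O(D^2)$ independent of
$\lambda$. The term $h=0$ thus contributes at most $x^{o(1)}$ to $Z$. For $h\neq0$,
$\lambda(h)$ is uniform, so Lemma \ref{lem:H} gives
\[
\E_\lambda\,\rho_f(\lambda(h))\rho_g(\lambda(h))
=\frac1M\sum_y(f*g_R)(y)^2\leq\frac{x^{o(1)}}{R^2}.
\]
These terms contribute $Dx^{o(1)}/R^2=o(1)$ in all.

The variance $\Var_tU_t(h)$ is a sum, over pairs $s,s'$, of the covariance of
$\psi(t+\lambda(s))$ and $\psi(t+\lambda(s'))$, where
$\psi(u)=f(u)f(u+\lambda(h))$. Suppose that $s-s'\notin\mathbb Qh$. Then $s-s'$ is
not a multiple of $h$ modulo $M$ either, because the coordinates and $2\times2$
minors of these two vectors are less than $4B^2<M$ in absolute value. Hence
$\lambda(s-s')$ is uniform and independent of $\lambda(h)$, and the covariance has
mean zero over $\lambda$. A line contains $O(B)$ points of $J$, so there are only
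$O(DB)$ other pairs. Each contributes at most $x^{o(1)}$. The same argument applies
to $V_t(h)$. We conclude that
\[
\E_\lambda Z\leq Bx^{o(1)}\leq x^\kappa .
\]

For random $\lambda$ and $t$, the points $t+\lambda(s)$, $s\in I$, are pairwise
independent. Thus $\E_\lambda\sigma(\gamma)^2\leq\ell^2/D$, and
$\E_\lambda Z'\leq R\ell/\sqrt D=x^\kappa\ell$. By Markov's inequality,
$Z,Z'\leq x^{5\kappa/4}$ with probability $1-o(1)$.

Fix such a $\lambda$, and let the offsets vary. By \eqref{eq:ap}, the expectation
of $A_a(c/q)$ is $(x/M)\mu(q)/\varphi(q)+O(qx^{-1/2}\ell^2)$, while its standard
deviation is $\sigma(c/q)/\sqrt K$. So
\[
\E\,\mathcal X_a\leq Z'/\sqrt K+O(R^2x^{-1/2}\ell^2)=o(1).
\]
The function $C_{a,b}$ is a mean of $K$ independent, identically distributed
functions. Its expectation is supported on $I+J$, and its value at $w$ is
$(f*g_R)(a+b+\lambda(w))$ times a number in $[0,1]$. By Lemma \ref{lem:H} and
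\eqref{eq:Z}, a light cell has
\[
\E\,\mathcal Y_{a,b}\leq2\cdot10^{-4}+\frac{Dx^{o(1)}}{R^2}+\frac ZK
=2\cdot10^{-4}+o(1).
\]
Hence $\mathcal X_a+\mathcal Y_{a,b}\leq0.004$ with probability at least $1/2$.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{thm:cert}]
Choose $m$ with $8\kappa<\epsilon$. Let $B_2=\lceil C_0x^{1/(9m)}\rceil$,
$B_1=B_2^3$ and $B_0=B_1^3$, where $C_0$ is a large constant depending on $m$. Then
$B_1^m\asymp x^{1/3}$ and $B_2^m\asymp x^{1/9}$. We proceed as follows, always
using fresh offsets.
\begin{enumerate}
\item Choose $\lambda$ at random, and compute an LLL-reduced basis
$v_1,\dots,v_m$ of its kernel \cite{LLL}. Start again unless $\lambda\neq0$ and
$\sum_i\|v_i\|_\infty\leq B_0-1$.
\item Test all subcells of the cell of side $B_0$ and base $0$, and repeat this
$\lceil\ell^2\rceil$ times.
\item For each cell of side $B_1$ that never passed, test all its subcells
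$\lceil\ell^2\rceil$ times.
\item List the even $n\in(x,2x]$ in those cells of side $B_2$ that were tested and
never passed.
\end{enumerate}
We also start again if an attempt takes time greater than $x^{3/4+8\kappa}$, or
lists more than $x^{5/8}$ numbers.

Every coset of $\ker\lambda$ has a point within sup-distance
$\frac12\sum_i\|v_i\|_\infty$ of the center of the cube $[0,B_0-1]^m$. Thus step
(1) guarantees that the cell of side $B_0$ is all of $\Z/M\Z$. By Lemma
\ref{lem:sound}, the list always contains every counterexample in $(x,2x]$.

We claim that an attempt is completed with probability at least $1/2$. There are
at most $M/4$ non-zero vectors of sup-norm at most $M^{1/m}/10$, and each lies in
$\ker\lambda$ with probability $1/M$. So, with probability at least $3/4-o(1)$,
the kernel contains no such vector, and $\lambda$ has the property in Proposition
\ref{prop:pass} for both $B_1$ and $B_2$. Assume this. A reduced basis satisfies
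$\prod_i\|v_i\|\ll M$, so each $\|v_i\|$ is $O(M^{1/m})$, and step (1) succeeds if
$C_0$ is large. With probability $1-o(1)$, every light cell that we test passes at
least once.

Let us count the heavy cells of side $B\in\{B_1,B_2\}$. The bases are $\lambda(v)$
with $v\in B\Z^m\cap[0,B_0)^m$. The boxes $v+I+J$ have bounded overlap and lie in
a cube of side $3B_0\ll M^{1/m}$. On this cube, $\lambda$ is $O(1)$-to-one, as its
kernel has no short vectors. The number of heavy cells is therefore
$O(\sum_yH(y)^2)\leq x^{1/2+o(1)}$. By Lemma \ref{lem:cost}, the attempt takes time
at most
\[
\big((x^{1/3})^{9/4}+x^{1/2}(x^{1/9})^{9/4}\big)x^{7\kappa+o(1)}
=x^{3/4+7\kappa+o(1)},
\]
and it lists at most $x^{1/2+1/9+o(1)}<x^{5/8}$ numbers. This proves the claim.

We run the procedure for each $x=2^i\lfloor\sqrt N\rfloor<N$, $i\geq0$, and drop
the numbers above $N$. This leaves a list of size $O(N^{5/8})$, to which we apply
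Lemma \ref{lem:short} with $\delta=1/8$.
\end{proof}

The same proof, with a matrix multiplication algorithm of exponent $w\geq9/4$,
gives time $O(N^{w/3+\epsilon})$. Strassen's algorithm is thus already enough for
$O(N^{0.94})$.

\section{Locating the exceptions by sampling}
\subsection{Computing a block of values}
We use Heath-Brown's identity \cite{HB82}, together with the idea of Hirsch,
Kessler and Mendlovic \cite{HKM} of turning Dirichlet convolutions into ordinary
ones by dividing the integers into intervals on a logarithmic scale.

\begin{prop}\label{prop:compute}
Let $q\leq P$, and let $\beta$ be a rational number of $O(\ell)$ bits with
$|\beta|\leq1/(qP)$. We can compute $S(a/q+\beta)$ to within $1/x$, for all $a$
modulo $q$, deterministically in total time $x^{1/2+o(1)}$.
\end{prop}
\begin{proof}
It is enough to compute $\sum_{n\equiv b\bmod q}\Lambda(n)e^{-nz}$ for all $b$, and
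then take a Fourier transform of length $q$. The powers of primes dividing $q$ can
be summed directly, so we consider only $b\in(\Z/q\Z)^*$.

Let $U=\lceil\ell\sqrt x\rceil$ and $X=U^2$. In this proof, $*$ is Dirichlet
convolution, and a subscript denotes truncation. The function $1_{\{1\}}-\mu_U*1$
vanishes on $[1,U]$, so its convolution square vanishes on $[1,X]$. Convolving that
square with $\Lambda$, we get
\begin{equation}\label{eq:hb}
\Lambda=2\mu_U*\log_X-\mu_U*\mu_U*1_X*\log_X\qquad\text{on }[1,X].
\end{equation}
Both sides are $O(n^4)$ everywhere, and $X\geq x\ell^2$. The terms $n>X$ are
therefore negligible, and we may replace $\Lambda$ by the right side of
\eqref{eq:hb}.

Let $\phi(u)=\exp(-ze^u)$ and $\eta=1/\lceil16(1+7x|\beta|)\rceil$. By
\eqref{eq:arg}, $|\phi(u)|\leq1$ for $|\Im u|\leq16\eta$. Hence
$|\phi^{(j)}(u)|\leq j!(16\eta)^{-j}$ for real $u$. Choose rationals
$1=y_0<y_1<\cdots$ with $|y_k-e^{\eta k}|\leq1/x$. For $y_k\leq n<y_{k+1}$, set
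$k(n)=k$ and write $\log n=\eta(k+t(n))$, so that $|t(n)|\leq2$. If $n$ is a product
of at most four factors $n_i$, and $k=\sum k(n_i)$, $t=\sum t(n_i)$, then
\begin{equation}\label{eq:taylor}
e^{-nz}=\phi(\eta k+\eta t)=\sum_{0\leq j\leq\ell^2}\phi^{(j)}(\eta k)\,\eta^j\,
\frac{t^j}{j!}+O(2^{-\ell^2}).
\end{equation}

To each $F\in\{\mu_U,1_X,\log_X\}$, attach the array
\[
\mathcal A_F(b,k,j)=\sum_{\substack{n\equiv b\bmod q\\k(n)=k}}F(n)\frac{t(n)^j}{j!},
\qquad b\in(\Z/q\Z)^*,\quad 0\leq j\leq\ell^2 .
\]
It has $O(q\ell^3/\eta)=O(\sqrt x\,\ell^3)$ entries. For $\mu_U$, we compute it
term by term. For $1_X$ and $\log_X$, each entry is a sum over an arithmetic
progression on which $|ne^{-\eta k}-1|<1/2$. We replace $\log(ne^{-\eta k})$ by its
Taylor polynomial of degree $\lceil\ell^3\rceil$, and sum the resulting polynomial
in $n$ by means of Bernoulli polynomials. This takes time $\ell^{O(1)}$ per entry.

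We now convolve the arrays on the group $(\Z/q\Z)^*\times\Z\times\Z$, following
\eqref{eq:hb}. The fast Fourier transform does this in time $x^{1/2+o(1)}$, once we
have written $(\Z/q\Z)^*$ as a product of cyclic groups, which takes time
$q^{1+o(1)}$. By the binomial theorem, the entries with $j\leq\ell^2$ are the
weighted sums of $t^j/j!$ over all tuples $(n_i)$ with given $k$ and with product
congruent to $b$. We multiply by $\phi^{(j)}(\eta k)\eta^j$, sum over $k$ and $j$,
and use \eqref{eq:taylor}. Each $\phi^{(j)}(u)/\phi(u)$ is a polynomial in $ze^u$
given by a simple recursion, so each coefficient costs $\ell^{O(1)}$.
\end{proof}

\subsection{Finding the large values of a transform}
From now on, $M$ is a power of $2$ with $x\leq M\leq x^2$. A \emph{source} is a
random pair $(a,\zeta)$ with $a\in\Z/M\Z$, $\zeta\in\mathbb C$ and
$|\zeta|\leq1$. Its \emph{transform} is
\[
F(n)=\E\,\zeta\,e(-na/M),\qquad n\in\Z/M\Z.
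\]
Let $B$ divide $M$. Draw $(a,\zeta)$, and then draw a second pair $(a',\zeta')$ from
the source conditioned to lie in the class of $a$ modulo $B$. Define
\[
F_B(u)=\E\,\zeta\overline{\zeta'}\,e(-u(a-a')/M).
\]
This depends only on $u$ modulo $M/B$. The following inequalities require no
assumption on the distribution of $a$.

\begin{lem}\label{lem:pair}
We have
\[
\max_{n\equiv u\bmod M/B}|F(n)|^2\leq F_B(u)\leq
\Big(\sum_{n\equiv u\bmod M/B}|F(n)|^2\Big)^{1/2}.
\]
\end{lem}
\begin{proof}
Let $p_b$ be the probability that $a\equiv b\bmod B$, and let $m_b$ be the
expectation of $\zeta e(-ua/M)$ conditional on this event. Then $|m_b|\leq1$, and
\[
F_B(u)=\sum_bp_b|m_b|^2,\qquad F(u+jM/B)=\sum_bp_bm_b\,e(-jb/B).
\]
The first inequality follows by Cauchy--Schwarz. For the second, Parseval gives
\[
\sum_{j\bmod B}|F(u+jM/B)|^2=B\sum_bp_b^2|m_b|^2
\geq\Big(\sum_bp_b|m_b|\Big)^2\geq F_B(u)^2.\qedhere
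\]
\end{proof}

\begin{prop}\label{prop:search}
Fix an integer $k\geq1$. Let $V$ be an integer with $\sqrt M\leq V\leq M$, and let
$\nu,\eta>0$ satisfy $\nu^{2k}\leq1/M$ and $x^{-1/5}\leq\eta^k\leq1$. Suppose that a
source can be sampled in time $x^{o(1)}$, and that its transform has $|F(n)|>\nu$
for at most $V$ values of $n$. Then, in time $V\eta^{-8k}x^{o(1)}$, we can produce a
list of $O(V\eta^{-4k}\ell^2)$ residues that, with probability $1-O(x^{-5})$,
contains every $n$ with $|F(n)|\geq\eta$.
\end{prop}
\begin{proof}
If we add the frequencies $a$ and multiply the values $\zeta$ of $k$ independent
samples, we get a source with transform $F^k$. Store $V$ samples of this source.
The uniform distribution on the stored pairs is a new source; call its transform
$G$. By Hoeffding's inequality, we may assume that
$|G(n)-F(n)^k|\leq\ell/\sqrt V$ for all $n$. Then $|F(n)|\geq\eta$ implies
$|G(n)|\geq\xi:=\eta^k/2$, and
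\begin{equation}\label{eq:energy}
\sum_n|G(n)|^2\leq2(V+M\nu^{2k})+\frac{2M\ell^2}V\leq6V\ell^2 .
\end{equation}

For each $B|M$, sort the stored pairs by their frequency modulo $B$. We can then
estimate any $G_B(u)$ to within $\xi^2/4$ by sampling, in time
$\xi^{-4}x^{o(1)}$.

We let $B=M,M/2,\dots,1$ in turn, and maintain a list of classes modulo $M/B$.
We begin with the single class modulo $1$. At each step, we split every class on
the list in two, and keep those halves $u$ whose estimate for $G_B(u)$ has real
part at least $\xi^2/2$. Suppose that all estimates are accurate. By the first
inequality in Lemma \ref{lem:pair}, we never discard an $n$ with $|G(n)|\geq\xi$.
By the second, each class we keep contributes at least $\xi^4/16$ to
\eqref{eq:energy}. The list thus never has more than $96V\ell^2\xi^{-4}$ elements.
If it does grow longer, we stop and return the empty list.
\end{proof}

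\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{thm:list}]
Set
\[
\kappa=\frac\epsilon4,\qquad k=\Big\lceil\frac2\kappa\Big\rceil,\qquad
\delta=\frac\kappa{72k},\qquad Y=x^{4\delta},\qquad W=xY^2,
\]
and let $M$ be the power of $2$ in $[W,2W)$. For $n\in\Z/M\Z$, define
\[
\Phi(n)=\int_0^1S^\flat(\alpha)^2\,e(-n\lfloor M\alpha\rfloor/M)\,d\alpha .
\]
For $1\leq n\leq x$, rounding $\alpha$ changes the integral by
$O((x/M)\int|S^\flat|^2)$. Thus, by Lemma \ref{lem:flat},
\begin{equation}\label{eq:Phi}
\Phi(n)=\Delta(n)e^{-n/x}+O(x^{1-2\delta}\ell^5)\qquad(1\leq n\leq x).
\end{equation}
By Parseval and Cauchy--Schwarz,
\begin{equation}\label{eq:Phi2}
\sum_{n\bmod M}|\Phi(n)|^2=M\sum_{j\bmod M}
\Big|\int_{j/M}^{(j+1)/M}(S^\flat)^2\Big|^2\leq\int_0^1|S^\flat|^4
\ll x^{5/2}Y^2\ell^9 .
\end{equation}

We now build a source whose transform is close to $\Phi/W$. Let
$h_P=\sum_{q\leq P}1/q$. Choose $q\leq P$ with probability $1/(qh_P)$, and then
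$\beta$ uniformly with $|\beta|\leq1/(qP)$. The pair $(q,\beta)$ has constant
density $P/(2h_P)$. By \eqref{eq:blocks}, the random variable
\begin{equation}\label{eq:est}
\frac{2h_P}{PW}\sum_{\alpha\in\mathcal B(q,\beta)}S^\flat(\alpha)^2\,
e(-n\lfloor M\alpha\rfloor/M)
\end{equation}
has expectation $\Phi(n)/W$. By \eqref{eq:flat}, the absolute values of its terms
add up to $O(\ell^5/Y)$, which is less than $1/2$.

Draw $T=\lceil x^{2\kappa}\ell^3\rceil$ independent pairs $(q,\beta)$, and compute
$S^\flat$ on their blocks by Proposition \ref{prop:compute}. This takes time
$x^{1/2+2\kappa+o(1)}$; the endpoints of the arcs are given by Euclid's algorithm.
We need each $\beta$ only to within $x^{-20}$. With probability $1-O(x^{-5})$,
rounding it towards $0$ to that accuracy affects neither membership in the blocks
nor any $\lfloor M\alpha\rfloor$, and its effect on $S^\flat$ is negligible.

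Our source picks one of the $T$ blocks uniformly. It then picks a point $\alpha$ of
that block with probability $2h_P|S^\flat(\alpha)|^2/(PW)$, and returns
\[
\big(\lfloor M\alpha\rfloor,\ S^\flat(\alpha)^2/|S^\flat(\alpha)|^2\big).
\]
With the remaining probability, it returns $(0,0)$. Given a table of cumulative
probabilities, a sample costs $\ell^{O(1)}$. The transform $F$ of this source is
the mean of \eqref{eq:est} over the $T$ blocks, up to a numerical error $O(1/x)$.
So, with probability $1-O(x^{-5})$,
\begin{equation}\label{eq:close}
|F(n)-\Phi(n)/W|\leq x^{-\kappa}\qquad\text{for all }n\in\Z/M\Z.
\end{equation}

Let $\nu=2x^{-\kappa}$, $V=\lceil x^{1/2+2\kappa}\rceil$ and $\eta=x^{-9\delta}/2$.
By \eqref{eq:Phi2} and \eqref{eq:close}, the number of $n$ with $|F(n)|>\nu$ is
$O(x^{1/2+2\kappa}\ell^9/Y^2)$, and hence at most $V$. Also
$\nu^{2k}\leq4^kx^{-4}$ and $\eta^k=2^{-k}x^{-\kappa/8}$. Proposition
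\ref{prop:search} therefore applies, and takes time $x^{1/2+3\kappa+o(1)}$.

By \eqref{eq:Phi} and \eqref{eq:close},
\[
WF(n)=\Delta(n)e^{-n/x}+o(x^{1-\delta})\qquad(1\leq n\leq x).
\]
Since $2/e>1/2$, every $n\leq x$ with $|\Delta(n)|\geq2x^{1-\delta}$ has
$|F(n)|\geq\eta$, and so is on the list. For each listed $n\in[1,x]$, we estimate
$F(n)$ to within $\eta/\ell$ from $O(\eta^{-2}\ell^4)$ samples. This gives
$\Delta(n)$ to within $o(x^{1-\delta})$. We output those $n$ for which the estimate
has absolute value at least $\frac32x^{1-\delta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mc}]
Apply Theorem \ref{thm:list}, with $\epsilon/3$ in place of $\epsilon$, to each
$x=2^i\lfloor\sqrt N\rfloor<2N$, $i\geq1$. If an even $n\in(x/2,x]$ is not a sum of
two primes, then $\sum_{u+v=n}\Lambda(u)\Lambda(v)\ll\sqrt x\,\ell^2$, and so
$|\Delta(n)|>x/2$. Hence, with probability $1-O(N^{-2})$, the lists contain all
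counterexamples in $(\sqrt N,N]$. They have $O(N^{1/2+\epsilon/3})$ elements in
all. We keep the even ones in $(\sqrt N,N]$, and apply Lemma \ref{lem:short} with
$\delta=\epsilon/2$.
\end{proof}

\end{document}
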